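# A short proof of Mirzaii's theorem on the homology of GLₙ outside the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an infinite field $F$, Mirzaii described the kernel of $H_n(\mathrm{GL}_{n-1}(F))\to H_n(\mathrm{GL}_n(F))$ in terms of Milnor $K$-theory, after inverting $(n-2)!$ and under three hypotheses. We give a short proof that needs only two of them. It rests on the fact that scalar matrices act by derivations on the homology ring of the general linear groups. In a separate section we show that the hypotheses always hold, as Mirzaii conjectured.

## 1. Introduction

Let $F$ be an infinite field. Write $T=F^\times$, $G_m=\mathrm{GL}_m(F)$ and $K_m=K_m^M(F)$, and let $\sigma$ denote stabilisation in homology. For a subring $k\subseteq\mathbb Q$ put
$$N_n(k)=\ker\big(\sigma\colon H_n(G_{n-1};k)\to H_n(G_n;k)\big).$$
Clearly $N_1=0$, and $N_2=0$ because the determinant splits $G_1\to G_2$. So we assume $n\ge3$.

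The groups $V_p=T^{\otimes p}\otimes K_{n-p}$ form a complex with differential
$$\delta(a_1\otimes\dots\otimes a_p\otimes c)=\sum_i a_1\otimes\dots\widehat{a_i}\dots\otimes a_p\otimes\{a_i\}c .$$
Let $\mathcal B_n$ be its homology at $V_2$. Define $f_i\colon T^p\times G_m\to T^{p-1}\times G_{m+1}$ by
$$f_i(t_1,\dots,t_p,g)=(t_1,\dots,\widehat{t_i},\dots,t_p,\operatorname{diag}(t_i,g)),$$
and put $d=\sum_i(-1)^{i-1}f_{i*}$. Conjugation acts trivially on homology, so $dd=0$ and $d\sigma=\sigma d$. In particular we have a complex
$$H_n(T^2\times G_{n-2};k)\xrightarrow{d}H_n(T\times G_{n-1};k)\xrightarrow{d}H_n(G_n;k)\to0. \tag{$*_n$}$$

**Theorem 1.** Let $n\ge3$, and let $(n-2)!$ be invertible in $k\subseteq \mathbb Q$.

**(a)** Formula (4) below defines a natural map $\varphi\colon\mathcal B_n\to N_n(\mathbb Z)$ with $(n-1)\varphi=0$.

**(b)** If $(*_n)$ is exact and $N_{n-1}(k)=0$, then $\kappa_n=\varphi\otimes k\colon\mathcal B_n\otimes k\to N_n(k)$ is surjective.

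For $k=\mathbb Z[1/(n-2)!]$ this is Mirzaii's main theorem [M, Theorem A and Theorem 2.1]. He also assumes that $N_{n-2}(\mathbb Z[1/(n-3)!])=0$. Our $\varphi$ is his up to sign, and our $\kappa_n$ is his up to a unit. Since $\varphi=-(n-2)\varphi$, it factors through multiplication by $n-2$, as he also asserts.

**Theorem 2.** Let $n\geq 3$ and $k=\mathbb Z[1/(n-2)!]$. Then $(*_n)$ is exact and $\kappa_n$ is surjective. Hence
$$H_n(G_{n-1};\mathbb Z[1/(n-1)!])\to H_n(G_n;\mathbb Z[1/(n-1)!])$$
is injective.

### Previous results

Rational injectivity for $n=3$ is due to Sah and Elbaz-Vincent (see [M]). Mirzaii proved that $(*_3)$ is exact over $\mathbb Z$ [M3, Corollary 3.5] and that $(*_4)$ is exact over $\mathbb Z[1/2]$ [M4, Theorem 2]. In [M] he deduced Theorem 2 for $n\le4$ and conjectured it in general.

Galatius, Kupers and Randal-Williams [GKR, §9.6] used $E_\infty$-homology to prove exactness and injectivity for all $n$, with coefficients in a field in which $(n-1)!$ is invertible. Such coefficients do not detect $\kappa_n$. I know of no earlier proof of Mirzaii's theorem other than the one in [M].

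### What is new

Sections 2 and 3 are the complete proof of Theorem 1. The maps $\iota$ and $\varphi$, and the plan of lifting a class along $(*_n)$, are Mirzaii's. There are two simplifications.

- His computations with cycles of diagonal matrices are replaced by two identities for derivations. These identities construct $\iota$ and give all the properties of $\varphi$.
- He splits $H_n(T^2\times G_{n-2})$ into eleven Künneth summands, including iterated Tor groups, and eliminates them in turn. We split off only the base point of each factor $T$. Part (b) then follows from a single equation, (5) below.

Section 4 proves Theorem 2, and Section 5 treats the cokernel studied in [M]. Neither is needed for Theorem 1.

### The input

Block sum makes $R=\bigoplus_{m,q}H_q(G_m;\mathbb Z)$ a ring, graded-commutative with respect to $q$. Stabilisation is multiplication by the generator $\sigma\in H_0(G_1)$. Write $[a]\in H_1(G_1)$ for the class of $a\in T$. Apart from the Künneth theorem, the proof of Theorem 1 uses only the following result.

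**Suslin's theorem** ([S, Theorem 3.4]; see also [NS]). The map $\sigma\colon H_q(G_{m-1})\to H_q(G_m)$ is bijective for $q<m$. For $q=m$ its cokernel is $K_m$, with $[a_1]\cdots[a_m]$ corresponding to $\{a_1,\dots,a_m\}$.

Thus $H_q(G_m,G_{m-1})$ is $0$ for $q<m$ and is $K_m$ for $q=m$.

## 2. Scalars as derivations: proof of Theorem 1(a)

Let $\mu\colon T\times G_m\to G_m$ be scalar multiplication, and put $D_ax=\mu_*([a]\times x)$. This is additive in $a$, and
$$D_a\sigma=[a],\qquad D_aD_b=-D_bD_a,\qquad D_a(xy)=(D_ax)y+(-1)^{|x|}x\,D_ay .$$
The second rule is graded commutativity of the Pontryagin ring $H_*(T)$. The third holds because $t\operatorname{diag}(g,g')=\operatorname{diag}(tg,tg')$ and the diagonal of $T$ sends $[a]$ to $[a]\times1+1\times[a]$.

For $x\in H_*(G_m)$ define two classes in $H_*(G_{m+1})$:
$$P_ax=m[a]x-\sigma D_ax,\qquad W_{ab}\,x=[a]D_bx+[b]D_ax .$$
The product rule gives
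$$D_aP_bx=m(D_aD_b\sigma)x-m[b]D_ax-[a]D_bx-\sigma D_aD_bx.$$
Symmetrising in $a,b$, and using $[a][b]=-[b][a]$, we obtain the two identities
$$[a]P_bx+[b]P_ax=-\sigma\,W_{ab}\,x, \tag{1}$$
$$D_aP_bx+D_bP_ax=-(m+1)\,W_{ab}\,x. \tag{2}$$

**Lemma 3.** For $m\geq1$, the formula $\iota\{a_1,\dots,a_m\}=P_{a_1}\cdots P_{a_{m-1}}[a_m]$ defines a homomorphism $\iota\colon K_m\to H_m(G_m)$. Its composite with $H_m(G_m)\to K_m$ is multiplication by $(m-1)!$, and
$$\iota(\{a\}c)=P_a\iota c=m[a]\,\iota c-\sigma D_a\iota c\qquad(c\in K_m). \tag{3}$$

*Proof.* Subtracting $\sigma$ times (2) from $m+1$ times (1) gives $P_aP_b+P_bP_a=0$. Also $P_a[b]=[a][b]-\sigma D_aD_b\sigma$ is antisymmetric in $a,b$. So the formula is multiadditive and antisymmetric, and it suffices to show that $P_a[b]=0$ when $a+b=1$.

In that case Suslin's theorem gives $P_a[b]=\sigma y$ with $y\in H_2(G_1)$. Applying the determinant gives $y=\det_*P_a[b]=D_a[b]-D_a[b]=0$.

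Formula (3) holds by definition. Modulo $\sigma$ it yields $\iota\{a_1,\dots,a_m\}\equiv(m-1)!\,[a_1]\cdots[a_m]$. ∎

Define $\varphi\colon V_2\to H_n(G_{n-1})$ by
$$\varphi(a\otimes b\otimes c)=W_{ab}\,\iota c . \tag{4}$$
Let $\xi\in V_2$ and write $\delta\xi=\sum a\otimes y$. Identities (1) and (2), with $m=n-2$, say that
$$\sigma\varphi(\xi)=-\sum[a]\,\iota y,\qquad (n-1)\varphi(\xi)=-\sum D_a\iota y .$$
So if $\delta\xi=0$, then $\varphi(\xi)$ lies in $N_n(\mathbb Z)$ and is killed by $n-1$.

It remains to show that $\varphi\delta=0$. Summing over cyclic permutations of $a,b,c\in T$, we have
$$\varphi\delta(a\otimes b\otimes c\otimes y)=\sum_{\rm cyc}[a]\big(D_b\,\iota(\{c\}y)+D_c\,\iota(\{b\}y)\big).$$
For $n=3$ this vanishes because $D_b[c]=-D_c[b]$. For $n\ge4$ it equals $-(n-2)\sum_{\rm cyc}[a]W_{bc}\,\iota y$ by (2). The six terms $[a][b]D_c\iota y$ of this sum cancel in pairs. This proves Theorem 1(a). ∎

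## 3. Proof of Theorem 1(b)

From now on chains and homology have coefficients in $k$, and $V_p$ stands for $V_p\otimes k$.

Let $C(G)$ be the normalised chain complex of a group $G$. Split $C(T)=k\oplus X$, where $X$ is the part in positive degrees, and put
$$A_p(m)=H_n\big(X^{\otimes p}\otimes C(G_m)\big).$$
This is the direct summand of $H_n(T^p\times G_m)$ killed by each of the $p$ projections that forget a factor $T$. Hence $d$ maps $A_p(m)$ to $A_{p-1}(m+1)$. Define
$$j\colon V_p\to A_p(n-p),\qquad j(a_1\otimes\dots\otimes a_p\otimes c)=[a_1]\times\dots\times[a_p]\times\iota c .$$

**Lemma 4.** For $p=1,2$, the map $j$ is injective and
$$A_p(n-p)=\sigma A_p(n-p-1)\oplus jV_p .$$
If $N_{n-1}(k)=0$, then $\sigma$ is injective on $A_1(n-2)$.

*Proof.* The homology of $X$ begins with $T\otimes k$ in degree $1$. That of $C(G_{n-p})/C(G_{n-p-1})$ begins with $K_{n-p}\otimes k$ in degree $n-p$. So the long exact sequence of the pair, tensored with $X^{\otimes p}$ at chain level, contains
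$$A_p(n-p-1)\xrightarrow{\sigma}A_p(n-p)\xrightarrow{\pi}V_p .$$
By Lemma 3, $\pi j$ is multiplication by the unit $(n-p-1)!$. This proves the first claim.

The map $H_q(G_{n-2})\to H_q(G_{n-1})$ is bijective for $q\le n-2$. If $N_{n-1}(k)=0$, it is injective for $q=n-1$, and it is split by Lemma 3. Only degrees $q\le n-1$ occur in the Künneth sequence for $A_1$. So $\sigma$ is injective on both outer terms of that sequence, and hence on $A_1(n-2)$. ∎

Define $\psi\colon V_2\to A_1(n-2)$ by
$$\psi(a\otimes b\otimes c)=[a]\times D_b\iota c+[b]\times D_a\iota c ,$$
so that $d\psi=\varphi$. We also have
$$dj(a\otimes b\otimes c)=-[a]\times[b]\iota c-[b]\times[a]\iota c.$$
Multiplying by $-(n-2)$ and applying (3) gives
$$-(n-2)\,dj=\sigma\psi+j\delta . \tag{5}$$

Let $\varepsilon_1,\varepsilon_2$ be induced by $(t,g)\mapsto(t,1,g)$ and $(t,g)\mapsto(1,t,g)$. Every class in $H_n(T^2\times G_{n-2})$ has the form $x_0+\varepsilon_1v_1+\varepsilon_2v_2+u$, with $x_0\in A_0(n-2)$, $v_i\in A_1(n-2)$ and $u\in A_2(n-2)$. Put $v=v_1-v_2$. Directly from the definition of $d$,
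$$d(x_0+\varepsilon_1v_1+\varepsilon_2v_2+u)=(dv,\ du-\sigma v)\in A_0(n-1)\oplus A_1(n-1). \tag{6}$$

Now let $x\in N_n(k)$. By exactness of $(*_n)$, the class $(x,0)$ has the form (6). Thus $x=dv$ and $du=\sigma v$. Since $n-2$ is a unit, Lemma 4 lets us write
$$u=\sigma u'-(n-2)j\xi,\qquad u'\in A_2(n-3),\quad \xi\in V_2. \tag{7}$$
By (5), the equation $du=\sigma v$ becomes
$$\sigma(v-du'-\psi\xi)=j\delta\xi.$$
By Lemma 4 the two sides lie in complementary summands, and $\sigma$ and $j$ are injective. Therefore
$$\delta\xi=0,\qquad v=du'+\psi\xi . \tag{8}$$
Hence $x=dv=\varphi(\xi)$, where $\xi$ represents a class in $\mathcal B_n\otimes k$. This completes the proof of Theorem 1. ∎

## 4. The hypotheses always hold

In this section we prove Theorem 2. We use two more classical results.

- If $\Gamma\subseteq G_r$ contains the scalars, then $\Gamma\times G_s\to\left(\begin{smallmatrix}\Gamma&*\\0&G_s\end{smallmatrix}\right)$ is a homology isomorphism ([S, Theorem 1.9], [NS, Theorem 1.11]).
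- The groups $H_1$ and $H_2$ of every alternating group are killed by $6$ [Sch]. So if $1/6\in k$, the symmetric group $\Sigma_l$ satisfies
$$H_q(\Sigma_l;\mathrm{sgn})=0\qquad(l\ge2,\ q\le2). \tag{9}$$

Let $\Lambda_p(m)$ be the $p$-th exterior power of the free $k$-module on the lines in $F^m$. With the simplicial boundary $\partial$, the complex $\Lambda_\bullet(m)$ is acyclic for $m\ge1$. Put
$$E_{p,q}(m)=H_q(G_m;\Lambda_p(m)).$$
These groups form the first page of a spectral sequence converging to zero. It is the alternating version of the one in [M, §4]. Sign-twisted coefficients of this kind also appear in [GKR, §9.6].

**Proposition 5.** Let $n\ge3$ and let $6(n-2)!$ be invertible in $k$. If $p\ge3$ and $p+q=n+2$, then $(E_{\bullet,q}(n),\partial)$ is exact at $E_{p,q}(n)$.

*Proof.* The inclusion $F^{m-1}\subset F^m$ and the map $S\mapsto\langle e_m\rangle\wedge S$ induce
$$\sigma\colon E_{p,q}(m-1)\to E_{p,q}(m),\qquad h\colon E_{p,q}(m-1)\to E_{p+1,q}(m),$$
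with $\partial h+h\partial=\sigma$. Moreover $hh=0$, because swapping $e_{m-1}$ and $e_m$ centralises $G_{m-2}$ and changes the sign of $hh$.

**Step 1: a decomposition.** Let $S$ be a set of $p$ lines whose span has dimension $r$. Call $e=p-r$ its *corank*. Let $\operatorname{Aut}S$ be the group of linear automorphisms of the span that preserve $S$. The orbit of $S$ contributes
$$H_q(\operatorname{Aut}S\times G_{m-r};\mathrm{sgn})$$
to $E_{p,q}(m)$. This follows from Shapiro's lemma and the first result above, applied to $\Gamma=\ker(\mathrm{sgn})$.

A *coloop* of $S$ is a line not contained in the span of the others. If $S$ has $s$ coloops and $Y$ is the set of remaining lines, then $Y$ has corank $e$ and no coloops, and
$$\operatorname{Aut}S=\operatorname{Aut}Y\times(T^s\rtimes\Sigma_s).$$
The equivariant Eilenberg–Zilber map identifies $C(T^s)$, up to quasi-isomorphism, with
$$(k\oplus X)^{\otimes s}=\bigoplus_{i+l=s}\operatorname{Ind}_{\Sigma_i\times\Sigma_l}^{\Sigma_s}X^{\otimes i}.$$
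Applying Shapiro's lemma again gives
$$E_{p,q}(m)=\bigoplus_{(Y,i,l)}H_q\big(M\otimes C(G_{m-r})\big),$$
$$M=C(\operatorname{Aut}Y;\mathrm{sgn})\otimes C(\Sigma_i;X^{\otimes i}\otimes\mathrm{sgn})\otimes C(\Sigma_l;\mathrm{sgn}).$$
Here $Y$ runs over isomorphism classes of sets without coloops, $|Y|+i+l=p$, and a summand is zero if $r>m$.

The map $\sigma$ preserves the type $(Y,i,l)$. The map $h$ adds a coloop with tensor factor $k\subset C(T)$ and leaves $G_{m-r}$ unchanged. So it maps the summand $(Y,i,0)$ isomorphically onto the summand $(Y,i,1)$.

Suppose $M$ has no homology below degree $\nu$. By Künneth and Suslin's theorem, $\sigma\colon E_{p,q}(n-1)\to E_{p,q}(n)$ is bijective on the corresponding summand if $q-\nu<n-r$, that is, if
$$p+q<n+e+\nu . \tag{10}$$
We may always take $\nu=i$. By (9) we may take $\nu=3$ if $l\ge2$.

We may also take $\nu=3$ if $e=1$. In that case the lines of $Y$ have generators whose only relation is that their sum is zero. Hence $|Y|\geq 3$ and $\operatorname{Aut}Y=T\times\Sigma_{|Y|}$, so (9) applies again. Note finally that $e=0$ means $Y=\varnothing$.

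**Step 2: the subgroup $U=\operatorname{im}h+\operatorname{im}\partial$ is all of $E_{p,q}(n)$.** From here on $p\geq 3$ and $p+q=n+2$. The subgroup $U$ contains $\operatorname{im}\sigma$. So it contains all summands with $l=1$ and, by (10), all those with $e+\nu\ge3$. Only the summands $(Y,0,0)$ with $e=2$ remain. For these, $q=n-r$.

Suppose first that $r<n$. Modulo $\sigma$, the summand is generated by the classes $Y\otimes[a_1]\cdots[a_q]$. These come from the subgroup $T\times G_{q-1}\subset G_q$, which preserves a line $L$ outside the span of $Y$. Consider the boundary of
$$(L\wedge Y)\otimes([a_1]\times[a_2]\cdots[a_q]).$$
It is the given class plus classes in which a line of $Y$ has been deleted. The latter have corank $1$, so they lie in $U$. Hence the given class lies in $U$.

Now suppose that $r=n$, so $q=0$. Call a set of $n+2$ lines *degenerate* if $n$ of them lie in a hyperplane $H$. We claim that its class lies in $U$.

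If at most one line is outside $H$, the set has a coloop or has corank at least $3$, and these cases are done. Otherwise choose generators $w_1,w_2$ of the two lines outside $H$ with $w_1+w_2\in H$. The linear map that fixes $H$ pointwise and sends $w_1$ to $w_2$ swaps these two lines. So the class equals its negative and is zero.

If $Y=\{L_1,\dots,L_{n+2}\}$ is not degenerate, put
$$L_0=(L_1+L_2)\cap(L_4+\dots+L_{n+2}).$$
This is a line, and it is not in $Y$ because $n\ge3$. Every face of $L_0\wedge Y$ other than $Y$ contains either $L_0,L_1,L_2$ or $L_0,L_4,\dots,L_{n+2}$, and so is degenerate. Hence $Y\in U$.

**Step 3: cycles are boundaries.** By Step 2 it suffices to consider a cycle $hy$ with $y\in E_{p-1,q}(n-1)$.

The summands with $l\ge2$ vanish in $E_{p-1,q}(n-1)$ and in $E_{p-2,q}(n-1)$. Indeed, if $l\le n-2$, then $l!$ is a unit and $C(\Sigma_l;\mathrm{sgn})$ is acyclic. If $l\ge n-1$, then $q\le2$ and (9) applies.

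Since $hh=0$, the map $h$ kills the summands with $l=1$. We may therefore assume that $y$ lies in the summands with $l=0$. The equation $\partial hy=0$ reads
$$\sigma y=h\partial y.$$
The left side has $l=0$ and the right side has $l=1$, so $\sigma y=0$.

Every summand with $l=0$ and $p-1\ge2$ lines admits $e+\nu\ge2$. As $(p-1)+q=n+1$, condition (10) holds for these summands. Hence $y=0$. ∎

*Proof of Theorem 2.* Suppose first that $6(n-2)!$ is invertible in $k$. By Proposition 5, no differential after the first reaches position $(1,n)$, and none can leave it. The spectral sequence converges to zero, so
$$E_{2,n}(n)\to E_{1,n}(n)\to E_{0,n}(n)$$
is exact. The last two terms are $H_n(T\times G_{n-1})$ and $H_n(G_n)$. The first is a quotient of $H_n(T^2\times G_{n-2})$, because $2$ is a unit. The maps are induced by $d$, and the second is onto by Suslin's theorem. Thus $(*_n)$ is exact.

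This covers $k=\mathbb Z[1/(n-2)!]$ for all $n\ge5$. For $n=3,4$ we use the results of [M3] and [M4] stated in the introduction.

Now induct from $N_2(\mathbb Z)=0$. If $N_{n-1}(\mathbb Z[1/(n-2)!])=0$, then Theorem 1 shows that $\kappa_n$ is onto and that its image is killed by $n-1$. Hence $N_n(\mathbb Z[1/(n-1)!])=0$. ∎

## 5. The cokernel

The same formulas apply to the group
$$Q_n=H_{n+1}(G_n)/\operatorname{im}H_{n+1}(T\times G_{n-1})$$
considered in [M, Theorem B]. Assume that $(n-2)!\in k^\times$ and $N_{n-1}(k)=0$.

Let $Z$ be the kernel of $d$ on $H_n(T^2\times G_{n-2})$. The second differential of the spectral sequence gives a map $\tau\colon Z\to Q_n$. It kills the images of $d$ and of $\Delta_*$, where $\Delta(t,g)=(t,t,g)$. These are the boundaries that come from three independent lines and from three coplanar lines. If $1/6\in k$, then $\tau$ is onto by Proposition 5.

For $\xi\in V_2$ with $\delta\xi=0$, put $z(\xi)=\varepsilon_1\psi\xi-(n-2)j\xi$. By (5) and (6),
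$$dz(\xi)=(\varphi(\xi),0). \tag{11}$$

**Proposition 6.** The formula $\chi_n(\xi)=\tau z(\xi)$ defines a natural map $\ker\kappa_n\to Q_n$ with the same image as $\tau$. In particular, it is onto if $1/6\in k$.

*Proof.* Modulo $\operatorname{im}\Delta_*$, an element of $Z$ has the form $\varepsilon_1v+u$ with $du=\sigma v$. By (7) and (8) it equals
$$z(\xi)+(\varepsilon_1du'+\sigma u').$$
The bracket is $d$ of the image of $u'$ under $(t_1,t_2,g)\mapsto(t_1,t_2,1,g)$. By (11), $\varphi(\xi)=0$. So the classes $\tau z(\xi)$ with $\varphi(\xi)=0$ fill the image of $\tau$.

To see that $\chi_n$ is well defined, apply this to $v=0$ and $u=dj\eta$ with $\eta\in V_3$, taking $\iota(1)=1$ on $K_0$. Applying $\pi$ to (7) shows that $\xi$ is a unit multiple of $\delta\eta$. Hence $\tau z(\delta\eta)=0$. ∎

In [M, Theorem 5.1] this formula is used on all of $\mathcal B_n\otimes k$. By (11) it yields a cycle only on $\ker\kappa_n$, so we claim it only there. That subgroup always contains $(n-1)(\mathcal B_n\otimes k)$, and it is the whole group when $n-1$ is composite.
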